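\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{thmcor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ops}{\mathcal{O}}
\newcommand{\Fam}{\mathfrak{F}}
\newcommand{\can}{\mathfrak{s}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\sd}{\mathsf{s}}
\newcommand{\co}{\colon}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\slk}{sl}
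\DeclareMathOperator{\chr}{char}

\begin{document}
\title{A sharp slice genus bound from the refined s-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz and Sarkar associated to each stable cohomology operation $\alpha$ slice genus bounds $r^\alpha_\pm$ and $s^\alpha_\pm$, which differ from Rasmussen's $s$ by at most $2$. We show that at odd primes $r^\alpha_\pm+s^\alpha_\pm-s$ is also a slice genus bound. For every nonzero operation of positive degree, we construct knots on which this bound is sharp and exceeds $s$ by $4$. At the prime $2$ the new inequality fails for every such operation, and the original one is sharp. We also determine when two Steenrod operations give the same invariant, answering a question of Lipshitz and Sarkar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In~\cite{LS-s}, Lipshitz and Sarkar used the Khovanov spectra $\X^q(K)$ of~\cite{LS-space} to attach four concordance invariants to each stable cohomology operation. Each of them bounds the slice genus and lies within $2$ of Rasmussen's invariant~\cite{Ras}. In this paper we find the best genus bound that these invariants provide. At odd primes it is stronger than the one in~\cite{LS-s}.

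To recall the invariants, let $C(K)$ be the filtered Bar-Natan complex of a knot $K$ over a field $\F$, with descending filtration $\Filt_q$. Its homology is $\F^2$, in homological grading $0$. The image of $H^0(\Filt_q)$ in it has dimension $2$ for $q\leq s^\F(K)-1$, dimension $1$ for $q=s^\F(K)+1$, and dimension $0$ for larger odd $q$. The \emph{leading term} of a class in $H^0(\Filt_q)$ is its image in
\[
H^0(\Filt_q/\Filt_{q+2})=\Kh^{0,q}(K;\F)=H^0(\X^q(K);\F).
\]
Let $\alpha$ be a stable operation of positive degree on cohomology with coefficients in $\F$.

\begin{defn}[\cite{LS-s}]
Consider the classes in $H^0(\Filt_q)$ whose leading terms lie in the image of $\alpha$. The odd integer $q$ is \emph{$\alpha$-half-full} if one of them is nonzero in $H^0(C(K))$, and \emph{$\alpha$-full} if they span $H^0(C(K))$. Set
\[
r_+^\alpha(K)=\max\{q\mid q\text{ is $\alpha$-half-full}\}+1,\qquad
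s_+^\alpha(K)=\max\{q\mid q\text{ is $\alpha$-full}\}+3,
\]
and $r_-^\alpha(K)=-r_+^\alpha(-K)$, $s_-^\alpha(K)=-s_+^\alpha(-K)$, where $-K$ is the reversed mirror of $K$.
\end{defn}

By~\cite[Theorem 1]{LS-s}, a connected cobordism of genus $g$ changes each of these four numbers by at most $2g$. Our first result is that the corrections to $s^\F$ made by $r^\alpha_\pm$ and by $s^\alpha_\pm$ can be added together.

\begin{theorem}\label{thm:bound}
Suppose that $\chr\F\neq2$, and put $t_\pm^\alpha=r_\pm^\alpha+s_\pm^\alpha-s^\F$. If there is a connected cobordism of genus $g$ in $[0,1]\times S^3$ from $K_1$ to $K_2$, then
\[
|t_\pm^\alpha(K_1)-t_\pm^\alpha(K_2)|\leq 2g.
\]
In particular, $|t_\pm^\alpha(K)|\leq 2g_4(K)$ for every knot $K$.
\end{theorem}

We will see that $s^\F\leq r_+^\alpha\leq s_+^\alpha\leq t_+^\alpha$. So Theorem~\ref{thm:bound} contains the slice genus bound of~\cite{LS-s}, and whenever $r^\alpha_+(K)\neq s^\F(K)$ it replaces $2g_4(K)\geq s^\F(K)+2$ by
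\[
2g_4(K)\geq s^\F(K)+4.
\]

The proof of Theorem~\ref{thm:bound} is short. Most of the paper goes into showing that the improvement occurs for every $\alpha$ and cannot be taken further. Let $\Ops$ be the set of nonzero homogeneous elements of positive degree in the mod $p$ Steenrod algebras, where $p$ ranges over all primes. Say that $\beta\in\Ops$ \emph{divides} $\alpha\in\Ops$ if they belong to the same prime and $\alpha=\beta\gamma$ for some $\gamma$, possibly a scalar. Call $U\subset\Ops$ \emph{closed} if it contains all divisors of its elements. For any knot, the set of $\alpha\in\Ops$ with $s_+^\alpha\neq s^{\F_p}$ is finite and closed, and likewise for $r_+^\alpha$. Every finite closed set occurs:

\begin{theorem}\label{thm:realize}
Let $U\subset\Ops$ be finite and closed, and let $k\in\{1,2\}$. There is a knot $K$ with $g_4(K)\leq k$ and $s^\F(K)=0$ for every field $\F$, such that for every prime $p$ and every mod $p$ operation $\alpha\in\Ops$ we have $r_-^\alpha(K)=s_-^\alpha(K)=0$ and
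\[
\bigl(r_+^\alpha(K),s_+^\alpha(K)\bigr)=
\begin{cases}
(0,0)&\text{if }\alpha\notin U,\\
(0,2)&\text{if $\alpha\in U$, $k=1$ and $p$ is odd},\\
(2,2)&\text{if $\alpha\in U$, and $k=2$ or $p=2$}.
\end{cases}
\]
\end{theorem}

\begin{thmcor}\label{cor:sharp}
Let $\alpha\in\Ops$ be a mod $p$ operation and let $s\geq0$ be even.
\begin{enumerate}
\item If $p$ is odd, each of the three possible values $(s,s,s)$, $(s,s,s+2)$ and $(s,s+2,s+2)$ of $(s^{\F_p},r_+^\alpha,s_+^\alpha)$ is taken on a knot with $2g_4=t_+^\alpha$.
\item If $p=2$, the value $(s,s+2,s+2)$ is taken on a knot with $2g_4=s+2$. Hence the conclusion of Theorem~\ref{thm:bound} is false for $\alpha$.
\end{enumerate}
\end{thmcor}

For instance, every odd-primary $\alpha\in\Ops$ certifies that some knot has slice genus $2$, although all of its Rasmussen invariants vanish and no bound from~\cite[Theorem 1]{LS-s} gives more than $g_4\geq1$. Theorem~\ref{thm:realize} also answers the first part of~\cite[Question 6.4]{LS-s}, which asks when different operations give different invariants.

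\begin{thmcor}\label{cor:distinct}
Let $\alpha,\beta\in\Ops$. Then $s_+^\alpha\leq s_+^\beta$ holds on all knots if and only if $\beta$ divides $\alpha$. In particular, $s_\pm^\alpha=s_\pm^\beta$ only if $\alpha$ and $\beta$ are proportional. The same statements hold for $r$ in place of $s$. None of these invariants equals a Rasmussen invariant.
\end{thmcor}

The invariant $s_+^\alpha$ was shown to be nontrivial for $\Sq^1$ and $\Sq^2$ in~\cite{LS-s}, by computing examples. Refinements coming from Bocksteins and from integral or odd Khovanov homology have since been studied by Sarkar--Scaduto--Stoffregen~\cite{SSS}, Sch\"utz~\cite{Sch}, Dunfield--Lipshitz--Sch\"utz~\cite{DLS} and Lipshitz~\cite{Lip}. In particular, Sch\"utz found a knot with all $s^\F$ zero whose integral $s$-invariant is nontrivial. Grlj~\cite{Grl} combined $\Sq^2$ with an operator of Sano to obtain a further obstruction to sliceness. Higher Steenrod squares are known to act nontrivially on Khovanov homology~\cite{LLS}, but we know of no earlier result on the refined invariants of a general operation.

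Our knots are built from graphs. The starting point is the description of extreme Khovanov homology by independence complexes, due to Gonz\'alez-Meneses--Manch\'on--Silvero~\cite{GMS} and lifted to spectra by Cantero Mor\'an--Silvero~\cite{CS}. We couple many small graphs by half twists on four strands, a device suggested by Rozansky's observation that twisting suppresses through strands~\cite{Roz}. Controlling the lowest quantum grading is not enough for Theorem~\ref{thm:realize}. We must also control Plamenevskaya's class~\cite{Pla} in it, a slice surface, and the next quantum grading, where $r^\alpha_+$ lives. For the last of these we make the graph so redundant that resolving all the negative crossings in any one small region does not change the lowest grading.

Section~\ref{sec:bound} proves Theorem~\ref{thm:bound} and an inequality for connected sums. Section~\ref{sec:graphs} constructs the graphs, and Section~\ref{sec:knots} converts them into knots. Theorem~\ref{thm:realize} and its corollaries are deduced in Section~\ref{sec:examples}. Section~\ref{sec:further} discusses topologically slice examples and what remains open.

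\section{The genus bound from Bar-Natan's complex}\label{sec:bound}
We first collect the facts about $C(K)$ that we need. We then prove Theorem~\ref{thm:bound} and turn to connected sums.

\subsection{Bar-Natan's complex}
The complex $C(K)$ comes from the Frobenius algebra with basis $x_+=1$ and $x_-$, where $x_-^2=x_-$, the counit sends $x_+\mapsto0$ and $x_-\mapsto 1$, and
\[
\Delta(x_+)=x_+\otimes x_-+x_-\otimes x_+-x_+\otimes x_+,\qquad \Delta(x_-)=x_-\otimes x_-.
\]
For an oriented diagram $D$, let $\slk(D)$ be the writhe minus the number of Seifert circles. The oriented resolution is the $0$-resolution at positive crossings and the $1$-resolution at negative ones. Labeling all its circles by $x_-$ gives a generator $\psi$ of bigrading $(0,\slk(D))$. Labeling them alternately by $x_-$ and $x_--x_+$, in the two possible ways, gives the \emph{canonical cycles} $\can,\can'$ of a knot diagram.

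\begin{enumerate}[label=(B\arabic*)]
\item\label{B:can} The classes of $\can,\can'$ are a basis of $H^0(C(K))$. The image $L(K)$ of $H^0(\Filt_{s^\F(K)+1})$ is spanned by one of $\can\pm\can'$ (see~\cite{Ras}, and~\cite[Sections 2 and 3]{Sch} for arbitrary fields).
\item\label{B:cob} A connected genus $g$ cobordism $S$ between knots induces a quasi-isomorphism $F_S$ of filtered degree $-2g$. Up to sign, the map of any link cobordism on Khovanov homology is induced by a map of spectra, so it preserves the image of $\alpha$ \cite[Theorem 2.3, Proposition 2.4 and Section 3]{LS-s}.
\item\label{B:jump} Both $r_+^\alpha$ and $s_+^\alpha$ lie in $\{s^\F,s^\F+2\}$, and both equal $s^\F$ if $\alpha=0$ \cite[Lemmas 4.2 and 5.1]{LS-s}. Thus $r_+^\alpha=s^\F+2$ exactly when $s^\F+1$ is $\alpha$-half-full, and $s_+^\alpha=s^\F+2$ exactly when $s^\F-1$ is $\alpha$-full.
\end{enumerate}

\begin{lemma}\label{lem:r-s}
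Over any field, $r_+^\alpha\leq s_+^\alpha$.
\end{lemma}
\begin{proof}
Let $s=s^\F(K)$, and suppose $a\in H^0(\Filt_{s+1})$ shows that $s+1$ is $\alpha$-half-full. Multiply by $x_-$ at a basepoint to obtain $x_-a\in H^0(\Filt_{s-1})$. On Khovanov homology this multiplication is induced by a map of spectra, since it adds a split unknot labeled $x_-$ and then merges it. So the leading term of $x_-a$ is in the image of $\alpha$. The image of $a$ in $H^0(\Filt_{s-1})$ has leading term $0$. Multiplication by $x_-$ fixes one canonical cycle and kills the other, so by~\ref{B:can} these two classes span $H^0(C(K))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
We use the quantum grading modulo $4$, familiar from Lee's complex~\cite{Ras}. Put $z=x_--\frac12x_+$. Then
\[
z^2=\tfrac14,\qquad \Delta(1)=1\otimes z+z\otimes1,\qquad \Delta(z)=z\otimes z+\tfrac14\,1\otimes1,
\]
and the counit sends $z$ to $1$. Passing to the basis $\{1,z\}$ preserves the filtration and is the identity on the associated graded complex. In this basis the structure maps are homogeneous modulo $4$. Hence the filtered complex $C(K)$ is the direct sum of two filtered subcomplexes $C_{[q]}(K)$, indexed by the odd classes $[q]\in\Z/4$. The map $F_S$ is assembled from the structure maps~\cite{BN}, so it carries $C_{[q]}(K_1)$ to $C_{[q-2g]}(K_2)$. The filtration on homology jumps at $s^\F(K)\pm1$, so each summand has one-dimensional homology, and $L(K)=H^0(C_{[s^\F(K)+1]}(K))$.

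Write $s_i=s^\F(K_i)$ and $t_+^\alpha(K_i)=s_i+2j_i$, so that $j_i\in\{0,1,2\}$. Put $d=g+(s_2-s_1)/2\geq0$. By reversing and mirroring $S$, it suffices to prove $t_+^\alpha(K_2)\geq t_+^\alpha(K_1)-2g$, that is,
\[
j_2\geq j_1-d.
\]
For $d=0$ this follows by applying~\cite[Theorem 1]{LS-s} to both $r_+^\alpha$ and $s_+^\alpha$. The only other case with any content is $d=1$, $j_1=2$.

In that case $s_1+1$ is $\alpha$-half-full for $K_1$; let $a$ be a class that shows this. Its image spans $L(K_1)$. Since $s_1+1-2g=s_2-1$, the class $F_S(a)$ lies in $H^0(\Filt_{s_2-1})$. By~\ref{B:cob}, its leading term is in the image of $\alpha$, and its image in $H^0(C(K_2))$ spans $H^0(C_{[s_2-1]}(K_2))$. This is a complement to $L(K_2)$. On the other hand, $L(K_2)$ is spanned by a class coming from $\Filt_{s_2+1}$, which has leading term $0$ when viewed in $\Filt_{s_2-1}$. So $s_2-1$ is $\alpha$-full, and $j_2\geq1$.

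The slice genus bound follows because $t_\pm^\alpha$ vanishes on the unknot.\qed

\subsection{Convex sets of generators}\label{subsec:convex}
Order the Khovanov generators of a diagram so that the differential goes upward. For a convex set $A$ of generators, let $|A|$ be the corresponding subquotient of the Khovanov spectrum. It has one cell for each element of $A$, and its cochain complex is the subquotient of the Khovanov complex spanned by $A$, which we also write as $A$. A downward closed subset $B\subset A$ gives an inclusion $|B|\to|A|$, and an upward closed subset gives a \emph{collapse} $|A|\to|B|$. Such a map is an equivalence if $A\setminus B$ is acyclic over $\Z$.

In the language of~\cite[Section 4]{LLS}, $|A|$ is the realization of the restriction to $A$ of the Khovanov functor from the cube to the Burnside category. We use the following properties of realizations.
\begin{enumerate}[label=(R\arabic*)]
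\item\label{R:prod} Products of functors realize to smash products, compatibly with the cells. Omitting a coordinate of the cube that is constant on $A$ changes $|A|$ at most by a suspension~\cite[Section 4]{LLS}.
\item\label{R:fold} Identifying two coordinates of the cube that are never both $1$ on $A$ does not change $|A|$. Indeed, the cell of a generator and its attaching map involve only the face of the cube below its vertex. The identification is injective on that face, so the same box maps serve as a spatial refinement of both functors.
\item\label{R:simp} A convex family of subsets of a finite set can be viewed as a functor with at most one generator over each vertex. If the family is a simplicial complex, including the empty face, the realization is the suspension spectrum of its unreduced suspension, compatibly with subcomplexes~\cite{CS}.
\end{enumerate}
We usually suppress overall suspensions.

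\subsection{Connected sums}
When $K$ is the unknot, the key step of the next lemma is due to Feller--Lewark--Lobb~\cite[Section 3]{FLL}.

\begin{lemma}\label{lem:sum}
Let $\rho$ be $r_+^\alpha$ or $s_+^\alpha$, over any field. For all knots $K,J$ and every diagram $D_J$ of $J$,
\[
\rho(K)+\slk(D_J)+1\leq\rho(K\#J)\leq\rho(K)+2g_4(J).
\]
\end{lemma}
\begin{proof}
The second inequality is~\cite[Theorem 1]{LS-s}. For the first, we may take $D_J$ to be a braid closure without changing $\slk$~\cite{Yam}. Switching a negative crossing raises $\slk$ by $2$ and raises $\rho(K\#J)$ by at most $2$, so we may also assume that the braid is positive.

Number its Seifert circles $0,\dots,n-1$ from the outside, and form the connected sum along circle $0$, with a basepoint on one of the connecting arcs. Let $X_0$ be multiplication by $x_-$ at the basepoint, and for $i\geq 1$ let $X_i$ be multiplication by $x_-$ on circle $i$. Define $\mu\co C(K)\to C(K\#J)$, with values over the oriented resolution of the braid, by
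\[
\mu(a)=\prod_{i=1}^{n-1}(X_i-X_{i-1})\,(a\otimes x_+\otimes\dots\otimes x_+).
\]
Merging circles $i-1$ and $i$ kills the factor $X_i-X_{i-1}$, so $\mu$ is a chain map. It has filtered degree $\slk(D_J)+1$ and takes canonical cycles to canonical cycles, up to sign. It remains to see that its associated graded map is induced by a map of spectra.

Let $A_0$ consist of the generators with the braid $0$-resolved and circles $1,\dots,n-1$ labeled $x_-$. Then $|A_0|$ is the Khovanov spectrum of $K$. Let $A_1$ consist of the generators in which the basepoint circle is labeled $x_-$ and one of the following holds:
\begin{itemize}
\item the braid is $0$-resolved and exactly one of the circles $1,\dots,n-1$ is labeled $x_+$;
\item the $1$-resolved braid crossings form a nonempty set joining a single pair of Seifert circles, and all circles in the braid closure are labeled $x_-$.
\end{itemize}
Both $A_1$ and $A=A_0\cup A_1$ are upward closed. The complex $A_1$ has a tensor factor quasi-isomorphic to the cochain complex of a path relative to one endpoint, so it is acyclic. The associated graded of $\mu$ lands in $A$ and is a section of the projection $A\to A_0$. On cohomology it is therefore induced by the collapse onto $|A|$, followed by an inverse of the equivalence $|A_0|\to|A|$.
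\end{proof}

Call $J$ \emph{tight} if it has a diagram with $\slk(D_J)+1=2g_4(J)$. By Lemma~\ref{lem:sum} and concordance invariance, connected sum with a tight knot $J$ adds $2g_4(J)$ to each of $s^\F$, $r^\alpha_\pm$ and $s_\pm^\alpha$, and connected sum with $-J$ subtracts it.

\section{Independence complexes}\label{sec:graphs}
In this section we encode a map from a finite spectrum to the sphere in a planar graph. The outcome is Proposition~\ref{prop:network}, which is all that later sections use.

Write $\Ind(G)$ for the complex of independent sets of a graph $G$, and $N(u)$ and $N[u]$ for the open and closed neighborhoods of $u$. If $G$ has an isolated vertex, then $\Ind(G)$ is contractible. If $\Ind(G-N[u])$ is contractible, then $\Ind(G-u)\subset\Ind(G)$ is an equivalence. This applies in particular if $N(w)\subset N(u)$ for some $w\neq u$~\cite{Eng}, and we then say that $w$ \emph{removes} $u$. It follows that paths with $4$ or $7$ vertices have contractible independence complexes.

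\begin{defn}
A \emph{network} is a finite simple graph with a maximal independent set $\sigma$ and a collection of disjoint pairs $\{x,y\}$, called \emph{ties}, with $x\notin\sigma$ and $y\in\sigma$. Vertices in $\sigma$ are \emph{black} and the others are \emph{white}. Let $\A$ be the convex family of independent sets that meet every tie. For $F\subset\sigma$, let $\A_F$ consist of the members containing $F$. Thus $\A_\sigma=\{\sigma\}$.

For $V\subset\sigma$, a set $\tau$ of white vertices \emph{matches} $\sigma\setminus V$ if the edges with both ends in $\sigma\cup\tau$ form a perfect matching between $\tau$ and $\sigma\setminus V$.
\end{defn}

Fix a finite spectrum $Z$, a map $\psi_Z\co Z\to S^0$, and $k\in\{1,2\}$.

\subsection{A redundant graph}
Represent a suspension of the map from $S^0$ to the cofiber of $\psi_Z$ by an inclusion $S^d\subset Y$ of finite simplicial complexes. The barycentric subdivision of $Y\cup\mathrm{Cone}(S^d)$ is a flag complex, so it is $\Ind(G_0)$ for a graph $G_0$. Let $\sigma_0$ be a top-dimensional simplex of the cone. The collapse of $\Ind(G_0)$ onto $\sigma_0/\partial\sigma_0$ is equivalent to a suspension of $\psi_Z$.

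Put $n=\#\sigma_0$, $m=n+4$ and $[m]=\{1,\dots,m\}$. Define a graph $G_1$ with black vertices $\Lambda=\sigma_0\times[m]$ as follows. Its white vertices are the pairs $(u,f)$, where $u$ is a white vertex of $G_0$ and $f\co N(u)\cap\sigma_0\to[m]$ is a function. Join $(u,f)$ to each $(v,f(v))$, and to $(u',f')$ whenever $u$ is adjacent to $u'$.

Obtain $G_2$ from $G_1$ in two steps. First add $k$ disjoint edges $v^ju^j$, with $v^j$ black. Then, for each $\lambda\in\Lambda$, add a white vertex $u_\lambda$ adjacent to $\lambda$, to all the $(u,f)$, and to all the $u^j$. Put $V=\{v^1,\dots,v^k\}$ and $\Sigma=\Lambda\cup V$. Then $(G_2,\Sigma)$ is a network without ties, and $\{u_\lambda\}$ matches $\Sigma\setminus V$. Call $I\subset\Sigma$ \emph{small} if it contains no set $\{v\}\times[m]$.

\begin{lemma}\label{lem:redundant}
The network $G_2$ has the following properties.
\begin{enumerate}
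\item The collapse $|\A|\to|\A_\Sigma|$ is equivalent to a suspension of $\psi_Z$.
\item If $I$ is small and $V\not\subset I$, then $|\A|\to|\A_I|$ is an equivalence.
\item If $I$ is small and $V\subset I$, then $|\A_V|\to|\A_I|$ is an equivalence.
\item The collapse $|\A|\to|\A_V|$ has a left homotopy inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $|\Ind(G_1)|\to|\Ind(G_1)_I|$ is an equivalence for small $I\subset\Lambda$. By induction, it suffices to show that $\Ind(G_1-N[I]-\lambda)$ is contractible when $\lambda=(v,i)\notin I$ and $I\cup\{\lambda\}$ is small. Choose $(v,i')\notin I\cup\{\lambda\}$. Each remaining $(u,f)$ with $f(v)=i'$ is removed by the vertex obtained by changing $f(v)$ to $i$. After these removals $(v,i')$ is isolated, as required. For $I=\sigma_0\times\{2,\dots,m\}$ the graph $G_1-N[I]$ is $G_0$, so the collapse of $|\Ind(G_1)|$ onto $|\{\Lambda\}|$ is a suspension of $\psi_Z$.

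Let $\mathcal B\subset\A$ be the subcomplex of faces containing no $u_\lambda$. It is the join of $\Ind(G_1)$ with $k$ zero-spheres, so $|\mathcal B|\to|\mathcal B_I|$ is an equivalence for all small $I$. If $v^j\notin I$, then adding or deleting $v^j$ pairs off the members of $\A_I\setminus\mathcal B_I$, so $|\mathcal B_I|\to|\A_I|$ is an equivalence. This proves (1) and (2).

After deleting $V$ from its members, $\A_V$ is the union of $\Ind(G_1)$ and the cross-polytopal sphere on the pairs $\{\lambda,u_\lambda\}$, glued along the simplex $\Lambda$. On each of these three complexes, the collapse onto the faces containing a given small subset of $\Lambda$ is an equivalence. This proves (3). Finally, $u_\lambda\mapsto\lambda$ defines a retraction $|\A_V|\to|\mathcal B_V|$. The composite $|\mathcal B|\simeq|\A|\to|\A_V|\to|\mathcal B_V|$ is the collapse, which is an equivalence. This proves (4).
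\end{proof}

\subsection{Local replacements}
We modify $G_2$ by three moves. Each adds a set $W$ of new vertices, attached to old vertices called \emph{terminals}. It comes with a set $\sigma_W\subset W$ of new black vertices and with one or two old black vertices, its \emph{triggers}.
\begin{description}
\item[Subdivision] Replace an edge $pq$ by a path $p,a,b,c,q$. If $p$ is black, then $\sigma_W=\{c\}$ and the trigger is $p$; in this case we also allow the edge $pq$ to be kept. If $p$ and $q$ are white, then $\sigma_W=\{b\}$ and the trigger is a chosen black neighbor of $p$.
\item[Crossover] Take disjoint edges $pq$ and $p'q'$, with $p,p'$ black. Replace them by the $3\times4$ grid graph with rows $a_1\dots a_4$, $b_1\dots b_4$, $c_1\dots c_4$, together with the edges $pa_1$, $p'c_1$, $qc_4$, $q'a_4$. Here $\sigma_W=\{b_2,a_4,c_4\}$ and the triggers are $p,p'$.
\item[Cut] Replace an edge $pq$, with $p$ black, by edges $px$ and $yq$ and a tie $\{x,y\}$. Here $\sigma_W=\{y\}$ and the trigger is $p$.
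\end{description}
The first move is Csorba's~\cite{Cso}, and the second is a variant of a move of Okura~\cite{Oku}. That a graph can be made planar at the cost of suspending its independence complex is a theorem of Skwarski; see~\cite[Section 7]{Bar}. We need to keep track of more than the homotopy type.

Give each black vertex a \emph{support} in $\Sigma$. The support of $v\in\Sigma$ is $\{v\}$, and the support of a new black vertex is the union of the supports of its triggers. For $I\subset\Sigma$, let $F_I$ be the set of black vertices with support contained in $I$, and abbreviate $\A_{F_I}$ to $\A_I$.

\begin{lemma}\label{lem:moves}
Each move preserves the diagram $I\mapsto|\A_I|$ of collapse maps, up to suspension and natural equivalence. Subdivisions and crossovers preserve the existence of a set $\tau$ matching $\sigma\setminus V$.
\end{lemma}
\begin{proof}
For a set $T$ of terminals, let $\W(T)$ be the family of independent subsets of $W$ with no neighbor in $T$; for a cut, we require them to meet the tie. We claim the following.
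\begin{enumerate}[label=(\roman*)]
\item If $T$ contains both ends of a replaced edge, then $\W(T)$ is acyclic.
\item Otherwise, $|\W(T)|\to|\W(\varnothing)|$ is an equivalence.
\item If $T$ is the set of terminals in a member of $\A$ containing the triggers, then $\sigma_W$ is maximal in $\W(T)$ and $|\W(T)|\to|\{\sigma_W\}|$ is an equivalence.
\end{enumerate}
For a subdivision or a cut these are immediate. For a crossover, $\W(T)$ is the independence complex of the grid with some corners deleted, and we may use the symmetries of the grid.

If exactly $a_1$ and $c_4$ are deleted, then $c_1$ removes $b_2$ and $a_4$ removes $b_3$, leaving two paths with $4$ vertices. If $a_1,c_1,a_4$, and possibly $c_4$, are deleted, then $b_1$ removes $a_2$ and $b_3$, isolating $a_3$. This proves (i).

For (ii), we must show that $\Ind(W'-N[a_1])$ is contractible when $W'$ is $W$, $W-a_4$ or $W-c_1$. In the first two cases $c_1$ removes $b_2$ and $c_3$, and then $c_4$ removes the neighbors of $a_3$. In the third, $c_4$ removes $b_3$, leaving a path with $7$ vertices.

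In (iii) the deleted corners are $a_1$ and $c_1$. Then $b_1$ removes $a_2,c_2,b_3$, and $a_3$ removes $b_4$. The three edges $b_1b_2$, $a_3a_4$, $c_3c_4$ remain. Their independence complex is a $2$-sphere containing $\sigma_W$, and $\sigma_W$ is maximal in $W-a_1-c_1$. This proves the claim. In particular, $|\W(\varnothing)|$ is a sphere.

Now let $\A'$ be the family after the move. Let $\A''_I$ consist of those members of $\A'$ whose old vertices form a member of $\A_I$. There are maps, natural in $I$,
\[
|\A_I\times\W(\varnothing)|\longleftarrow|\A''_I|\longrightarrow|\A'_I|.
\]
Filter the cochain complexes by the set of old vertices. The left map is an inclusion, and is an equivalence by (ii). If $F_I$ does not contain all the triggers, the right map is an inclusion, and is an equivalence by (i). Otherwise $\A'_I=\A_I\times\{\sigma_W\}$. The right map is then a collapse, and is an equivalence by (iii).

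It remains to extend $\tau$. For a subdivision with $p$ black, add $a$ if $q\in\tau$, and $b$ otherwise. (We will keep the edge $pq$ only when $q\notin\tau$.) For a subdivision with $p,q$ white, add $a$ if $p\notin\tau$, and $c$ otherwise. For a crossover, add $a_1$ if $q\in\tau$ and $c_3$ otherwise, and add $c_1$ if $q'\in\tau$ and $a_3$ otherwise. According as the two added vertices are $\{a_1,c_1\}$, $\{c_3,a_3\}$, $\{a_1,a_3\}$ or $\{c_3,c_1\}$, match $b_2$ with $b_3$, $b_1$, $c_2$ or $a_2$.
\end{proof}

\subsection{A planar network}
A \emph{spider} is a tree formed by paths, its \emph{legs}, issuing from a \emph{center}.

\begin{prop}\label{prop:network}
There is a network with the following properties.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{N:shape} It is obtained from a plane graph $H$ by subdividing and then making one cut along each edge of $H$. So its components are spiders centered at the vertices of $H$. In each tie, $x$ is at odd distance at least $5$ from its center and $y$ is at even distance from its center. Each white vertex has an odd number of black neighbors, and exactly one if it is not a center.
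\item\label{N:type} The collapse $|\A|\to|\{\sigma\}|$ is equivalent to a suspension of $\psi_Z$.
\item\label{N:match} There is a set $V$ of $k$ black centers such that, just before the cuts are made, some set $\tau$ matches $\sigma\setminus V$.
\item\label{N:freeze} There is a family $\Fam$ of subsets of $\sigma$, closed under intersection and with least member $F_0$, such that $|\A_{F_0}|\to|\A_F|$ is an equivalence for all $F\in\Fam$. For each spider, some member of $\Fam$ contains the black vertices of all spiders within two ties of it. If $k=2$, then $F_0=\varnothing$. If $k=1$, then $|\A|\to|\A_{F_0}|$ has a left homotopy inverse.
\end{enumerate}
\end{prop}
\begin{proof}
Subdivide each edge of $G_2$ with two white ends twice, using first a trigger next to one end and then a trigger next to the other. Then repeatedly subdivide edges with a black end. In this way each edge $zz'$ of $G_2$ becomes a path made of two halves, each as long as we like, where the black vertices of the half at $z$ share a support $\{v\}$ with $v\in\Sigma\cap N[z]$.

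Draw $G_2$ in the plane with transverse double points, leaving the pendant edges $v^ju^j$ uncrossed. Make each half longer than $20$, and place the subdividing vertices so that each double point is formed by two edges with a black end. Arrange also that, along the paths, each double point is at distance more than $20$ from the other double points, from the vertices of $G_2$, and from all vertices with support $\{v^j\}$. The last condition is met by drawing the halves at $u^j$ close to $u^j$. Apply a crossover at each double point.

In the resulting plane graph, consider the union $I$ of the supports of the black vertices in a ball of radius $5$. If the ball contains a vertex $z$ of $G_2$, then $I\subset\Sigma\cap N[z]$, which has at most $n$ elements and contains at most one $v^j$. If it meets a grid, then $\#I\leq4$ and $I$ contains no $v^j$. Otherwise it lies along one edge of $G_2$, so $\#I\leq2$ and $I$ contains at most one $v^j$. In all cases $I$ is small and $\#(I\cap V)\leq1$.

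If a white vertex $q$ has an even number of black neighbors, then $q\notin\tau$. Choose a black neighbor $p$ and subdivide $pq$, keeping the edge. Doing this for every such $q$ gives a plane graph $H$ in which all white vertices have an odd number of black neighbors.

Next, subdivide once each edge of $H$ with two white ends, and afterwards subdivide only edges with a black end. On each edge of $H$ we can then find three disjoint edges with a black end. Subdividing the outer two changes distances by $3$, so we can arrange that cutting the middle one gives the distances in~\ref{N:shape}. Make these cuts. Lemmas~\ref{lem:redundant} and~\ref{lem:moves} give \ref{N:type} and~\ref{N:match}.

For~\ref{N:freeze}, let $\Fam$ consist of the sets $F_I$ with $I$ small, where we require $V\not\subset I$ if $k=2$ and $V\subset I$ if $k=1$. Note that $F_I\cap F_{I'}=F_{I\cap I'}$. Every support occurring within two ties of a given spider occurs in $H$ within distance $4$ of its center. These supports therefore all occur in one of the balls of radius $5$ above. The remaining assertions follow from Lemmas~\ref{lem:redundant} and~\ref{lem:moves}.
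\end{proof}

\section{From networks to knots}\label{sec:knots}
Fix a network as in Proposition~\ref{prop:network}. We build a knot diagram from it, find a surface, and then study two quantum gradings of its Khovanov spectrum.

\subsection{The diagram}
A circle with disjoint chords, drawn inside and outside it, specifies a link diagram. Its $0$-resolution is the circle, and $1$-resolving a crossing is surgery along the corresponding chord.

Draw such a circle for each spider as follows. The center is an outer chord. Its neighbors are parallel inner chords, each with one end underneath the central chord; call the other end \emph{free}. Each further vertex of a leg is a very short chord on the opposite side of the circle from its predecessor, with one end on each side of the predecessor's free end. If the new chord is outer, declare either of its ends free. If it is inner, its free end is the one not underneath the preceding outer chord. Two chords have interleaved ends exactly when the corresponding vertices are adjacent.

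Place these circles at the vertices of $H$, with the legs in the cyclic order of the edges. By~\ref{N:shape}, each $x$ is an inner chord whose free end is exposed to the unbounded region, and each $y$ is an outer chord bordering that region.

Orient the arcs of each circle so that the direction reverses exactly at the ends of black chords. A black chord interleaves no black chord, and a white chord interleaves an odd number of them. So this orients the link, with negative crossings at the black chords and positive crossings at the white ones.

Let $\theta_i$ be the crossing of strands $i$ and $i+1$ of a horizontal four-strand braid whose $0$-resolution is the Temperley--Lieb generator $e_i$ and whose $1$-resolution is the identity. Consider the half twist
\[
\Theta=\theta_2\theta_1\theta_3\theta_2\theta_1\theta_3,
\]
with its crossings numbered $1,\dots,6$ from the left. For each tie, run an arc along the corresponding edge of $H$ from the free end of $x$ to the middle of $y$. Take a thin disk around this arc and the two chords. The diagram meets the disk in the tangle
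\[
\Theta_0=\theta_2e_1e_3e_2\theta_1,
\]
a partial resolution of $\Theta$ in which crossings $1$ and $5$ are $x$ and $y$. Replace each $\Theta_0$ by $\Theta$.

At either end of $\Theta_0$, strands $1,2$ point one way and strands $3,4$ point the other way. The orientation extends over $\Theta$ for one of the two relative orientations of the two ends. We can arrange this independently for each tie. Indeed, by~\ref{N:shape} the last five vertices of the leg ending at $x$ are black, white, white, black, white. A small interval around the free end of the first of them contains the last four chords, and contains three ends of black chords. Reflecting the picture in this interval reverses the direction of the circle at the free end of $x$ and changes nothing outside the interval. With these choices, crossings $1,\dots,4$ of each $\Theta$ are positive and crossings $5,6$ are negative.

By \emph{adding a band} we mean joining two arcs, away from the disks and the crossings, by a band with three or four half twists, so that the orientation extends, the new crossings are positive, and their $0$-resolution is a chain of new small circles. If a link has several components, adding a suitable band reduces their number.

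Temporarily give the crossings in $V$ their oriented resolution, and add bands until the result is a knot $J$, with diagram $D_J$. Then restore the crossings in $V$ one at a time, each time adding one band to obtain a knot again. Call the resulting diagram $D$ and the knot $K_0$. Put $q_0=\slk(D)=\slk(D_J)$.

\begin{lemma}\label{lem:surface}
We have $2g_4(J)=q_0+1$, so $J$ is tight. Moreover, $g_4(K_0\#-J)\leq k$.
\end{lemma}
\begin{proof}
The knots $J$ and $K_0$ differ by $2k$ saddles, which gives the second statement. For the first, note that giving a positive crossing its oriented resolution, or removing a band, is a saddle that lowers $\slk$ by $1$. Remove all the bands from $D_J$. Now consider the copy of $\Theta$ coming from the cut of an edge $pq$, and let $\tau$ be as in~\ref{N:match}.

If $q\in\tau$, resolve crossings $2$ and $3$. The isotopy $e_3\theta_2\theta_3=e_3e_2$ turns the result into $\Theta_0$. If $q\notin\tau$, resolve crossing $1$, use the isotopy
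\[
e_2\theta_1\theta_3\theta_2\theta_1\theta_3=e_2\theta_3\theta_2\theta_1\theta_2\theta_3=e_2\theta_1e_3\theta_2\theta_3=e_2\theta_1e_3e_2,
\]
and resolve the remaining positive crossing. This gives $\Theta_0$ with both $x$ and $y$ in their oriented resolutions. Either way we have used two saddles and lowered $\slk$ by $2$.

Finally, resolve all white chords other than those in $\tau$ and the surviving chords $x$. The remaining chords interleave in disjoint pairs, a matched edge $pq$ that was cut being replaced by the pairs $px$ and $yq$. So the diagram is built by connected sums and split unions from circles and from the two-crossing diagram of the two-component unlink. It represents an unlink, with $c$ components say, and has $\slk=-c$. Capping off gives a connected surface bounded by $J$ with Euler characteristic $c-(q_0+c)=-q_0$. Hence $2g_4(J)\leq q_0+1$. The reverse inequality follows from Lemma~\ref{lem:sum}.
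\end{proof}

\subsection{The lowest quantum grading}
The circles of the spiders and the small circles of the bands will be called \emph{reference circles}. A crossing in a copy of $\Theta$ \emph{meets} the two reference circles joined by that copy. Any other crossing meets the one or two reference circles containing the ends of its chord. Two reference circles are \emph{adjacent} if some crossing meets both. A circle in a resolution of $D$ is \emph{internal} if it lies in one of the disks, and \emph{external} otherwise.

A member of $\A$ specifies a resolution of each $\Theta_0$ and of the other chords. Give the band crossings their $0$-resolutions and label every circle by $x_-$. This identifies $\A$ with a set of generators of $D$ in quantum grading $q_0$, and identifies $\sigma$ with $\psi$. For a set $E$ of generators and $F\subset\sigma$, let $E_F$ consist of the elements of $E$ in which the crossings in $F$ are $1$-resolved. Here a vertex $y$ stands for both crossings $5$ and $6$ of its copy of $\Theta$.

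\begin{prop}\label{prop:lowest}
The groups $\Kh^{*,j}(K_0;\Z)$ vanish for $j<q_0$. There is an upward closed set $E$ of generators of quantum grading $q_0$, containing $\A$ as a downward closed subset, with the following properties.
\begin{enumerate}
\item The maps $\X^{q_0}(K_0)\to|E|$ and $|\A_F|\to|E_F|$, for $F\subset\sigma$, are equivalences.
\item In an element of $E$, every external circle is labeled $x_-$ and, away from the disks and crossings, lies on a single reference circle.
\item For each reference circle $R$ there is a set $F(R)\in\Fam$ such that the following holds. If $R'$ is equal or adjacent to $R$, then every element of $E_{F(R)\cap F(R')}$ has the oriented resolution at all crossings meeting $R$ or $R'$.
\end{enumerate}
\end{prop}
\begin{proof}
A \emph{local generator} of $\Theta$ is a set $S$ of $1$-resolved crossings together with labels on the internal circles. Its \emph{type} is the pair $(M,h)$, where $M$ is the resulting crossingless matching of the eight endpoints and
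\[
h=\#S+\#\{\text{labels }x_+\}-\#\{\text{labels }x_-\}.
\]
Write $\sd=(12)(34)$ and $\nn=(14)(23)$. A matching without through strands is a pair of these, listed from left to right. The states $6$, $16$, $56$, $156$, which are the four resolutions of $\Theta_0$, have matchings $\nn\sd$, $\sd\sd$, $\nn\nn$, $\sd\nn$. Let $d(M)$ be the least number of saddles needed to pass from $\nn\sd$ to $M$, and call $h-1-d(M)$ the \emph{excess}.

Each of the states $2$, $3$, $5$, $6$ has matching $\nn\sd$ and no internal circle. Changing one resolution changes the sum of $d(M)$ and the number of internal circles by at most $1$. So the excess is nonnegative unless $S\subset\{1,4\}$. A word in $e_1,e_2,e_3$ has no through strands exactly when it contains $e_1$ and $e_3$ with no $e_2$ between them. Using these two facts, one lists all local generators of negative excess, and all those of excess $0$ without through strands:
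\begin{center}
\begin{tabular}{ccl}
\toprule
excess&matching&local generators\\
\midrule
$-2$&$\nn\sd$&$\varnothing_-$;\quad $4_{--}$\\
$-2$&$\sd\sd$&$1_-$;\quad $14_{--}$\\
$0$&$\nn\sd$&$\varnothing_+$;\quad $5,\ 4_{+-},\ 2,\ 3,\ 4_{-+},\ 6$;\quad $45_-,\ 24_-,\ 23_-,\ 34_-,\ 46_-$\\
$0$&$\sd\sd$&$1_+$;\quad $15,\ 14_{+-},\ 12,\ 13,\ 14_{-+},\ 16$;\quad $145_-,\ 124_-,\ 134_-,\ 146_-$\\
$0$&$\nn\nn$&$56$\\
$0$&$\sd\nn$&$156$\\
\bottomrule
\end{tabular}
\end{center}
Subscripts record the labels, from top to bottom.

A component of the differential along a crossing of $\Theta$ either increases $h$, or preserves both the type and the labels of the external circles. Components of the second kind make each row of the table a complex. The first two rows are acyclic. So is the third, which is the augmented cochain complex of a path whose six vertices and five edges are listed in order. The fourth is the same with the middle edge omitted.

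Divide the local generators into three sets. Let $Q$ consist of those with $\#S\leq1$, those in the first three rows, and $15$. Let $Q'=\{16,56,156\}$, and let $Q''$ be the rest. Every element of $Q$ has $\#S\leq2$, so $Q$ is downward closed. So is $Q\cup Q'$, since the immediate predecessors of $156$ are $15$, $16$ and $56$. The part of the fourth row in $Q$ is $1_+\to15$, which is acyclic. The part in $Q''$ is the cochain complex of two paths, each relative to one endpoint, which is also acyclic.

Now take a generator $g$ of $D$. Its external circles are obtained from the reference circles by one saddle for each $1$-resolved crossing outside the disks and $d(M)$ saddles in each disk. Each saddle creates at most one circle. Comparing with $\psi$, we obtain
\begin{equation}\label{eq:excess}
\mathrm{gr}_q(g)\geq q_0+(\text{the sum of the excesses of }g),
\end{equation}
with equality exactly when all these saddles are splits and all external circles are labeled $x_-$. In that case no external circle runs along two reference circles. So no disk has through strands, the band crossings are $0$-resolved, and the saddles form an independent set $A(g)$ of the network.

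Let $E$ be the set of generators of grading $q_0$ with no local generator in $Q$. It is upward closed, and its elements have all excesses $0$ and give equality in~\eqref{eq:excess}. This proves (2). The elements of $E$ with all local generators in $Q'$ are exactly the members of $\A$.

Filter the Khovanov complex in a grading $j\leq q_0$ by the resolutions outside the disks and, in each disk, by $h$ and by the order $Q<Q'<Q''$. The associated graded complex is a direct sum of tensor products of local complexes, each spanned by the generators of one type in one of the three sets. By~\eqref{eq:excess}, in each summand either some factor has excess $-2$, or $j=q_0$ and every factor comes from the table. So each summand is acyclic unless $j=q_0$ and all its factors lie in $Q'$. This proves the vanishing statement, and shows that both the complement of $E$ in grading $q_0$ and $E\setminus\A$ are acyclic. The same argument applies to $E_F\setminus\A_F$, because the only entries of the table containing both $5$ and $6$ are $56$ and $156$. This proves (1).

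For (3), suppose that $F$ contains the black vertices of a spider and of the spiders tied to it, and let $g\in E_F$. Since $\sigma$ is maximal, $A(g)$ agrees with $\sigma$ on these spiders. In each disk attached to the first spider, the local generator is therefore $56$. So $g$ has the oriented resolution at all crossings meeting that spider's circle. For the circle $R$ of a spider, take $F(R)$ from~\ref{N:freeze}. A band circle is adjacent to at most one spider circle. Give it the set chosen for that circle, or $F_0$ if there is none.
\end{proof}

\subsection{The next quantum grading}
For a Seifert circle $O$, let $\psi_O$ be obtained from $\psi$ by changing the label of $O$ to $x_+$. The cycle $\can-\can'$ lies in $\Filt_{q_0+2}$, and its leading term is
\[
\psi'=\sum_O\epsilon(O)\psi_O,
\]
where the signs $\epsilon(O)$ are opposite on circles that share a crossing. Over $\F_2$ we have $\psi'=\nu(\psi)$, where $\nu$ is Shumakovitch's operator, the sum of all ways of changing one label from $x_-$ to $x_+$. Modulo $2$, $\nu$ commutes with the edge map $d_c$ of each crossing $c$~\cite{Shu}.

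\begin{prop}\label{prop:next}
There is a map $f\co\X^{q_0+2}(K_0)\to|E_{F_0}|$ such that $f^*[\psi]=[\psi']$ in integral cohomology, and $f^*[w]=[\nu(w)]$ for every cocycle $w$ of $E_{F_0}$ with coefficients in $\F_2$.
\end{prop}
\begin{proof}
Let $D_+$ be the positive diagram obtained by giving all negative crossings of $D$ their oriented resolution. Let $T$ be the set of generators of $D_+$ in quantum grading $\slk(D_+)+2$. Its elements are of two kinds. There are the generators $\psi_O$. There are also the generators obtained by $1$-resolving a nonempty set of crossings that all join the same two Seifert circles $O,O'$, and labeling every circle by $x_-$. So $|T|$ has the homology of a graph whose vertices are the Seifert circles, and is a wedge of spheres of dimensions $0$ and $1$. The cocycle $\xi=\sum\epsilon(O)\psi_O$ is therefore represented by a map $\xi\co|T|\to S^0$.

Each Seifert circle lies on one reference circle. For $t\in T$, let $F(t)\in\Fam$ be the intersection of the sets $F(R)$, where $R$ runs over the reference circles of the one or two Seifert circles involved in $t$. Put
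\[
B=\{(t,g)\mid t\in T,\ g\in E_{F(t)}\}\subset T\times E_{F_0}.
\]
This set is upward closed, because $F(t)$ can only shrink as $t$ increases. Filtering by $t$, and using \ref{N:freeze} and Proposition~\ref{prop:lowest}(1), we see that the collapse
\[
|T|\wedge|E_{F_0}|\longrightarrow|B|
\]
is an equivalence.

We claim that $B$ is also an upward closed set of generators of $D$. Let $(t,g)\in B$. By Proposition~\ref{prop:lowest}(3), the Seifert circles involved in $t$ are circles of $g$, labeled $x_-$. Modifying them as prescribed by $t$ gives a generator $t\cdot g$ of grading $q_0+2$.

The map $(t,g)\mapsto t\cdot g$ is injective. If $t=\psi_O$, then $O$ is the only external circle of $t\cdot g$ labeled $x_+$, while for $t$ of the second kind there is no such circle. Suppose that $t\cdot g=t'\cdot g'$ with $t\neq t'$ both of the second kind. Then the crossings of $t$ avoid the two circles involved in $t'$, and conversely. Undoing both modifications gives a generator of grading $q_0-2$ with no negative excess, contrary to~\eqref{eq:excess}.

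Now compare the differentials. Along a crossing that does not touch the circles involved in $t$, the differential of $t\cdot g$ is given by that of $g$. A $0$-resolved crossing that does touch them is positive, and in $g$ it merges two circles labeled $x_-$, so it contributes nothing to the differential of $g$. Its contribution to the differential of $t\cdot g$ is the same as its contribution to that of $t$. Thus $B$ is identified with an upward closed set of generators of $D$, compatibly with all edges of the cube. The identification also respects the bijections attached to square faces: a ladybug configuration can involve only edges of the first sort, and then it is the same configuration in $g$ and in $t\cdot g$. No crossing is $1$-resolved in both $t$ and $g$. So, by~\ref{R:fold}, the two meanings of $|B|$ agree.

Define $f$ to be the composite
\[
\X^{q_0+2}(K_0)\longrightarrow|B|\simeq|T|\wedge|E_{F_0}|\xrightarrow{\ \xi\wedge1\ }|E_{F_0}|.
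\]
Then $f^*[w]$ is represented by any cocycle of $B$ that is cohomologous to $\xi\otimes w$ in $T\otimes E_{F_0}$. The cocycle $\xi\otimes\psi$ already lies in $B$, where it is $\psi'$. This proves the first assertion.

For the second, work over $\F_2$. Assign each internal circle to the reference circle at the right end of its disk. By Proposition~\ref{prop:lowest}(2), we can then write $\nu=\sum_R\nu_R$ on $E$, where $\nu_R$ acts on the circles belonging to $R$. If $c$ does not meet $R$, then $[d_c,\nu_R]=0$. Since $[d_c,\nu]=0$, the same is true if $c$ meets only $R$. For an adjacent pair $\gamma=\{R,R'\}$, let $d_\gamma$ be the sum of the $d_c$ over the crossings meeting both circles. Then
\[
\mu_\gamma:=[d_\gamma,\nu_R]=[d_\gamma,\nu_{R'}],\qquad [d,\nu_R]=\sum_{\gamma\ni R}\mu_\gamma.
\]
Moreover, $[d,\mu_\gamma]=\sum_{\gamma'\ni R}[d_\gamma,\mu_{\gamma'}]=0$. Indeed, the term $\gamma'=\gamma$ vanishes because $d_\gamma^2=0$, and a term $\gamma'=\{R,R''\}\neq\gamma$ vanishes because $d_\gamma$ commutes with both $d_{\gamma'}$ and $\nu_{R''}$.

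Consider the complex
\[
P=\bigoplus_RE_{F_0}\oplus\bigoplus_\gamma E_{F_0}[-1],\qquad
d(w_R,w_\gamma)=\Bigl(dw_R,\ dw_\gamma+\sum_{R\in\gamma}w_R\Bigr).
\]
The identities above say that $\Phi(w_R,w_\gamma)=\sum\nu_Rw_R+\sum\mu_\gamma w_\gamma$ is a chain map from $P$ to the Khovanov complex of $D$. Similarly, let $\xi_R\in T$ be the sum of the $\psi_O$ with $O$ on $R$. Let $\xi_\gamma\in T$ be the sum of the generators with a single $1$-resolved crossing, which joins a circle on $R$ to a circle on $R'$. Then $\Phi'(w_R,w_\gamma)=\sum\xi_R\otimes w_R+\sum\xi_\gamma\otimes w_\gamma$ is a chain map $P\to T\otimes E_{F_0}$.

Let $P'\subset P$ be the subcomplex where $w_R\in E_{F(R)}$ and $w_{\{R,R'\}}\in E_{F(R)\cap F(R')}$. The inclusion is a quasi-isomorphism, by~\ref{N:freeze} and Proposition~\ref{prop:lowest}(1). On $P'$, the maps $\Phi$ and $\Phi'$ take values in $B$ and agree, by Proposition~\ref{prop:lowest}(3). Given a cocycle $w$, choose a cocycle $w'\in P'$ cohomologous to the element of $P$ with all $w_R=w$ and all $w_\gamma=0$. Then $\Phi'(w')$ is cohomologous to $\xi\otimes w$, and $\Phi(w')$ is cohomologous to $\nu(w)$. Hence $f^*[w]=[\nu(w)]$.
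\end{proof}

\section{Examples for every operation}\label{sec:examples}
It remains to choose the spectrum $Z$. We write $\psi_Z$ also for the pullback of $1\in H^0(S^0)$.

\begin{lemma}\label{lem:Z}
Let $U\subset\Ops$ be finite and closed. There is a finite spectrum $Z$ and a map $\psi_Z\co Z\to S^0$ such that $\psi_Z\neq0$ in $H^0(Z;\F)$ for every field $\F$, and $\psi_Z$ lies in the image of $\beta\in\Ops$ if and only if $\beta\in U$.
\end{lemma}
\begin{proof}
For a mod $p$ operation $\alpha\in U$, let $H_\alpha$ be a copy of the Eilenberg--MacLane spectrum $H\F_p$. Let $Z'$ be the fiber of the map
\[
S^0\vee\bigvee_{\alpha\in U}\Sigma^{-|\alpha|}H_\alpha\longrightarrow\bigvee_{\alpha\in U}H_\alpha
\]
with components $1-\alpha(y_\alpha)$, where $y_\alpha$ is the fundamental class of $\Sigma^{-|\alpha|}H_\alpha$. This spectrum is bounded below and of finite type. Let $Z$ be a finite $1$-skeleton of it, which has the same cohomology in degrees at most $0$, and let $\psi_Z$ be the projection to $S^0$.

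Fix $p$, and let $U_p$ be the set of mod $p$ operations in $U$. By the long exact sequence, $H^*(Z;\F_p)$ agrees in negative degrees with the free module over the Steenrod algebra on the $y_\alpha$, $\alpha\in U_p$. In degree $0$, the relations among $\psi_Z$ and the elements of this module are spanned by $\psi_Z=\alpha(y_\alpha)$, $\alpha\in U_p$. So $\psi_Z\neq0$, and it is in the image of each $\alpha\in U_p$. Conversely, suppose $\psi_Z=\beta(\sum\gamma_\alpha y_\alpha)$. Then there are scalars $c_\alpha$ with $\beta\gamma_\alpha=c_\alpha\alpha$ and $\sum c_\alpha=1$. Some $c_\alpha$ is nonzero, so $\beta$ divides $\alpha$ and lies in $U$. Finally, $Z'\to S^0$ is a rational equivalence, which deals with characteristic $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Apply Sections~\ref{sec:graphs} and~\ref{sec:knots} to the map of Lemma~\ref{lem:Z}. By \ref{N:type} and Proposition~\ref{prop:lowest}, there is an equivalence $\X^{q_0}(K_0)\simeq Z$ under which $[\psi]$ corresponds to $\pm\psi_Z$. Also, over any field, $\Filt_{q_0}\to C(K_0)$ is a quasi-isomorphism. So $H^0(\Filt_{q_0})$ has basis $\can,\can'$, and both basis elements have leading term $[\psi]\neq0$. It follows that $s^\F(K_0)=q_0+1$ for every $\F$, and that $q_0$ is $\alpha$-full exactly when $[\psi]$ is in the image of $\alpha$. Thus $s_+^\alpha(K_0)=q_0+3$ for $\alpha\in U$. For $\alpha\notin U$ we get $r_+^\alpha(K_0)=s_+^\alpha(K_0)=q_0+1$, using Lemma~\ref{lem:r-s}.

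Let $\alpha\in U$, and write $[\psi]=\alpha(y)$ in the cohomology of $|E|$. If $k=2$, then $E_{F_0}=E$, and Proposition~\ref{prop:next} gives $[\psi']=\alpha(f^*y)$. If $k=1$ and $p=2$, let $\ell$ be a left homotopy inverse of the collapse $\pi\co|E|\to|E_{F_0}|$. Then Proposition~\ref{prop:next} gives
\[
\alpha(f^*\ell^*y)=f^*\ell^*[\psi]=\nu(\pi^*\ell^*[\psi])=\nu[\psi]=[\psi'].
\]
In both cases $\can-\can'$ shows that $q_0+2$ is $\alpha$-half-full, so $r_+^\alpha(K_0)=q_0+3$.

Next let $\alpha$ be arbitrary, and let $\rho$ be $r^\alpha_+$ or $s^\alpha_+$. Lemma~\ref{lem:sum} gives
\[
\rho(-K_0)+q_0+1\leq\rho(-K_0\#K_0)=0.
\]
Since $\rho(-K_0)\geq s^\F(-K_0)=-q_0-1$, we conclude that $r_-^\alpha(K_0)=s_-^\alpha(K_0)=q_0+1$.

Put $K=K_0\#-J$. By Lemma~\ref{lem:surface}, $g_4(K)\leq k$ and $J$ is tight, so all the invariants of $K$ are those of $K_0$ minus $q_0+1$. The only value not yet determined is $r_+^\alpha(K)$ for $\alpha\in U$, $k=1$ and $p$ odd. There Theorem~\ref{thm:bound} gives $r_+^\alpha(K)+2\leq2g_4(K)\leq2$, so $r_+^\alpha(K)=0$.
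\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $U$ be the set of divisors of $\alpha$. For $s=0$, take the unknot and the knots of Theorem~\ref{thm:realize}. Their slice genera are as claimed by Theorem~\ref{thm:bound} for odd $p$, and by~\cite[Theorem 1]{LS-s} for $p=2$ and $k=1$. For $s>0$, take the connected sum with $s/2$ positive trefoils, which are tight.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distinct}]
If $\beta$ divides $\alpha$, then the image of $\alpha$ is contained in that of $\beta$, which gives the inequalities. Otherwise, apply Theorem~\ref{thm:realize} with $k=2$ to the set of divisors of $\alpha$. The resulting knot has $r_+^\alpha=s_+^\alpha=2$ and $r_+^\beta=s_+^\beta=0$. The same knot has all $s^\F$ equal to $0$. Two operations that divide each other are proportional, and the statements for $r_-$ and $s_-$ follow by taking mirrors.
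\end{proof}

\section{Further remarks}\label{sec:further}
At the cost of the upper bound on the genus, the examples can be made invisible to topological concordance.

\begin{prop}
Theorem~\ref{thm:realize} remains true if the condition $g_4(K)\leq k$ is replaced by the condition that $K$ is topologically slice.
\end{prop}
\begin{proof}
Let $K$ be as in Theorem~\ref{thm:realize}. By Borodzik--Feller~\cite{BF}, it is topologically concordant to a strongly quasipositive knot $J'$. Strongly quasipositive knots are tight, and the untwisted positive Whitehead double of the positive trefoil is a topologically slice one of genus $1$~\cite{Rud}. The connected sum of $K\#-J'$ with $g_4(J')$ copies of this double is topologically slice and has the same invariants as $K$.
\end{proof}

For odd $p$, Theorem~\ref{thm:realize} shows that $r_+^\alpha\neq s_+^\alpha$ for every $\alpha\in\Ops$. At the prime $2$ the two invariants agree on all of our knots, although they differ for $\Sq^2$ on the knot $9_{42}$~\cite{LS-s}.

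\begin{question}
For which mod $2$ operations $\alpha$ is $r_+^\alpha=s_+^\alpha$?
\end{question}

By Corollary~\ref{cor:sharp}, a bound exceeding $s^\F$ by more than $4$ needs more information than $r^\alpha_\pm$ and $s^\alpha_\pm$ contain. A filtered refinement of the Bar-Natan complex, as conjectured by Sano~\cite{San}, would be a natural source. The construction of Section~\ref{sec:graphs} makes sense for every $k$.

\begin{question}
Let $U$ contain an odd-primary operation. Can the construction be carried out for each $k\geq3$ so that the resulting knot has slice genus exactly $k$?
\end{question}

Finally, all of our surfaces lie in $[0,1]\times S^3$. We do not address the question of~\cite{LS-s} about surfaces in homotopy $4$-balls, which can now be asked for $t_\pm^\alpha$ as well.

\end{document}
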